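\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\dt}{\mathfrak d_t}
\newcommand{\dw}{\mathfrak d_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
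\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Reflected Stochastic Differential Games with Random Coefficients and Obstacle Problems for Stochastic Isaacs Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\quad
We study zero-sum stochastic differential games whose payoff is given by a reflected backward stochastic differential equation and whose coefficients are merely measurable in the Brownian path. The diffusion coefficient may be random, degenerate and controlled by both players, and the control spaces need not be compact. We prove that the lower and upper value fields are the unique viscosity solutions of two stochastic Isaacs equations with obstacle. Even without obstacle, uniqueness under such hypotheses was known only for a single controller. The integrability required of the solutions is sharp. We deduce that a stochastic form of Isaacs' condition is necessary and sufficient for the game to have a value for all payoffs. This condition remains sufficient when the coefficients also depend on the path of the state.

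\section{Introduction}

Fleming and Souganidis \cite{FS} identified the lower and upper values of a zero-sum stochastic differential game with the viscosity solutions of two Isaacs equations. Buckdahn and Li extended this to payoffs defined by backward stochastic differential equations (BSDEs) in \cite{BL08}. In \cite{BL} they treated payoffs defined by the reflected BSDEs (RBSDEs) of El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}. The main theorem of \cite{BL} characterizes the value functions by Isaacs equations with obstacle. It assumes compact control spaces and coefficients that are deterministic, continuous in time and globally Lipschitz in the state.

When the coefficients are random, the values are random fields and the Isaacs equation becomes a fully nonlinear backward stochastic PDE. For a single controller this equation was introduced by Peng \cite{Pe92}, who posed its well-posedness as an open problem (see \cite{Pe10}). Qiu \cite{Q18} defined viscosity solutions and proved uniqueness for a deterministic superparabolic diffusion coefficient. Qiu and Zhang \cite{QZ} treated games. Their uniqueness theorem needs a deterministic diffusion coefficient which is either independent of state and controls, or superparabolic with further restrictions. Buckdahn, Li and Li \cite{BLL} added state constraints and obtained uniqueness in a one-dimensional linear setting. Recently Qiu \cite{Q26} proved uniqueness for a random, degenerate and controlled diffusion coefficient, for one controller and a non-recursive cost without obstacle. His proof regularizes spatially shaken values of the control problem. A parallel theory treats coefficients which are continuous functionals of the path; see Zhang \cite{Zh}, Possama\"\i, Touzi and Zhang \cite{PTZ}, and Tang and Zhou \cite{TZ}.

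In this paper we prove the theorem of \cite{BL} for random coefficients, with no structural condition on the diffusion coefficient. The state coefficients are measurable in $(t,\omega)$ and locally Lipschitz in the state. The costs are only continuous in the state, with a random polynomial bound, and the control spaces are separable metric spaces. We show that the value fields are continuous and satisfy the dynamic programming principle (Theorem \ref{thm:dpp}), that they solve the stochastic Isaacs equations with obstacle (Theorem \ref{thm:exist}), and that these equations obey a comparison principle (Theorem \ref{thm:comp}). For one player and no obstacle, our hypotheses include those of \cite{Q26}. Comparison holds under the growth condition of Barles, Buckdahn and Pardoux \cite{BBP}, with a random constant in $L^q$ for some $q>1$. It fails for $q=1$ (Remark \ref{rem:sharp}). Theorem \ref{thm:value} gives the exact condition under which the game has a value for all payoffs.

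The main difficulty is that a solution of a non-convex degenerate equation cannot be mollified into a smooth supersolution. We use no smooth approximate solutions. We take the essential supremum of a random subsolution over all paths which share finitely many Wiener integrals, and apply the Crandall--Ishii lemma to the resulting deterministic function. Lemma \ref{lem:transfer} shows that each superjet of this function yields the differential inequality along some actual paths. This gives a local comparison result (Proposition \ref{prop:local}), from which both existence and uniqueness follow. The Markovian theorem of \cite{BL} is an input of the proof.

Several ingredients come from earlier work. Optimal stopping as a substitute for local compactness is due to Ekren, Keller, Touzi and Zhang \cite{EKTZ}. For fields that are continuous in the path, reductions to finite-dimensional viscosity solutions appear in Ren, Touzi and Zhang \cite{RTZ} and in Ekren and Zhang \cite{EZ}. Markovian approximation of the data is used in \cite{Q18,QZ,Zh}. Our definition of viscosity solution uses the operators $\dt,\dw$ of \cite{Q18}, almost sure contact as in \cite{Q26}, and essential limits as in \cite{CCKS,Q18}. The precise definitions vary among these papers, and we do not prove that they are equivalent to ours (see, however, Remark \ref{rem:tests}).

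Section 2 collects the tools we need. Section 3 introduces the game and proves the dynamic programming principle. Section 4 contains the existence theorem, and Section 5 the uniqueness theorem and its consequences. Two proofs from Section 3 are postponed to Appendix I. Appendix II proves that the value exists when the coefficients also depend on the path of the state. For that case we give no characterization by an equation.

\section{Preliminaries}

Let $B$ be the coordinate process on the Wiener space $\Omega=C_0([0,T];\R^d)$, with Wiener measure $P$ and augmented filtration $(\F_t)$. Stopping times take values in $[0,T]$. We write $E_t=E[\,\cdot\,|\F_t]$ and $\jap x=(1+|x|^2)^{1/2}$. The radial projection on the centered closed ball of radius $R$ is $\pi_R$. The spaces $\mathcal S^p$ and $\mathcal H^2$ carry the norms $\|\sup_t|Y_t|\|_{L^p}$ and $(E\int_0^T|Z_t|^2dt)^{1/2}$. A \emph{continuous field} is a real function $w(t,\omega,x)$, $x\in\R^n$, which is adapted for each $x$ and a.s.\ continuous in $(t,x)$.

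Let $g(s,y,z)$ be progressively measurable and $L$-Lipschitz in $(y,z)$, with $g(\cdot,0,0)\in\mathcal H^2$. Let $S\in\mathcal S^2$ be continuous and let $\eta\in L^2(\F_T)$ satisfy $\eta\ge S_T$. By \cite{EKPPQ}, the RBSDE with data $(\eta,g,S)$ on $[t,T]$,
\[
Y_s=\eta+\int_s^Tg(r,Y_r,Z_r)dr+K_T-K_s-\int_s^TZ_rdB_r,\qquad Y\ge S,\qquad \int_t^T(Y-S)dK=0,
\]
has a unique square integrable solution with $K$ continuous and increasing, $K_t=0$.

\begin{lemma}\label{lem:rbsde}
Let $(Y,Z,K)$ and $(Y',Z',K')$ correspond to $(\eta,g,S)$ and $(\eta',g',S')$, and let $q>1$. With constants depending only on $L,T,q$,
\begin{align}
E_t\Big[\sup_{[t,T]}|Y|^2+\int_t^T|Z|^2ds\Big]&\le CE_t\Big[\eta^2+\int_t^Tg(s,0,0)^2ds+\sup_{[t,T]}S^2\Big],\label{eq:apriori}\\
|Y_t-Y'_t|^q&\le CE_t\Big[\Big(|\eta-\eta'|+\sup_{[t,T]}|S-S'|+\int_t^T|g-g'|(s,Y_s,Z_s)ds\Big)^q\Big].\label{eq:diff}
\end{align}
Both estimates hold for BSDEs if the obstacles are deleted.
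\end{lemma}

\begin{proof}
For \eqref{eq:apriori} see \cite[Lemma 2.5]{BL}. Let $\tau$ be the first time after $t$ at which $Y=S$, capped by $T$. Then $K_\tau=0$ and $Y_\tau-Y'_\tau\le|\eta-\eta'|+\sup|S-S'|$. Write $g'(Y,Z)-g'(Y',Z')=a(Y-Y')+a'\cdot(Z-Z')$ with $|a|,|a'|\le L$, and let $d\mathcal E=\mathcal E(a\,ds+a'dB)$, $\mathcal E_t=1$. As $K'$ increases,
\[
Y_t-Y'_t\le E_t\Big[\mathcal E_\tau(Y_\tau-Y'_\tau)+\int_t^\tau\mathcal E_s|g-g'|(s,Y_s,Z_s)ds\Big].
\]
All conditional moments of $\sup\mathcal E$ are bounded, so H\"older's inequality applies. For the other sign, stop when $Y'=S'$.
\end{proof}

\begin{lemma}\label{lem:snell}
Let $S\ge0$ be a bounded continuous adapted process on $[t,T]$ with $S_T=0$ and $P(S_t>0)>0$. There are a stopping time $\theta\ge t$ and an It\^o process $M$ such that
\[
dM=-L|Z|ds+ZdB,\qquad M\ge S,\qquad M_\theta=S_\theta,\qquad P(S_\theta>0)>0 .
\]
\end{lemma}

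\begin{proof}
Solve the RBSDE with data $(0,L|z|,S)$. Put $M=Y+K$ and let $\theta$ be the first time at which $Y=S$. Then $M=Y$ on $[t,\theta]$. By Girsanov's theorem, $S_t\le M_t=\tilde E_t[S_\theta]$ under an equivalent measure.
\end{proof}

We also recall the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. Here $\bar J^{2,\pm}$ are the closures of the second order semijets relative to $\mathbb D$.

\begin{lemma}\label{lem:ishii}
Let $\mathbb D$ be a locally compact subset of a Euclidean space. Let $w_1$ and $-w_2$ be upper semicontinuous real functions on $\mathbb D$, and let $\Psi$ be $C^2$. Suppose that $w_1(\cdot)-w_2(\cdot)-\Psi(\cdot,\cdot)$ is maximal at $(a,a')$. For each $\eps>0$ there are symmetric matrices $A,A'$ with
\[
(D_a\Psi,A)\in\bar J^{2,+}w_1(a),\qquad(-D_{a'}\Psi,A')\in\bar J^{2,-}w_2(a'),\qquad \mathrm{diag}(A,-A')\le D^2\Psi+\eps I .
\]
\end{lemma}

\section{Games with Reflection and Random Coefficients: the Dynamic Programming Principle}

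The data $\D=(U,V,b,\sigma,f,h,\Phi)$ consist of two separable metric spaces $U,V$ and of random functions
\[
b(t,x,u,v)\in\R^n,\quad \sigma(t,x,u,v)\in\R^{n\times d},\quad f(t,x,y,z,u,v),\ h(t,x),\ \Phi(x)\in\R .
\]
Put $c=(b,\sigma,f)$ and $\mathcal K_R=\{(x,y,z):|x|\le R,\ |(y,z)|\le R\}$. The following hypotheses are in force throughout Sections 3 to 6.

\medskip\noindent
(H3.1) $c$ is progressively measurable in $(t,\omega)$. For all $(t,\omega)$ and $R$, its restriction to $\mathcal K_R\times U\times V$ is continuous in each of $x,u,v$, uniformly in the remaining variables. The obstacle $h$ is a continuous field, $\Phi$ is $\F_T$-measurable and continuous in $x$, and $h(T,\cdot)\le\Phi$.

\smallskip\noindent
(H3.2) There are constants $L$ and $L_R$ such that $|b|+|\sigma|\le L\jap x$, the function $f$ is $L$-Lipschitz in $(y,z)$, and $b,\sigma$ are $L_R$-Lipschitz in $x$ on $\{|x|\le R\}$.

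\smallskip\noindent
(H3.3) For some $k\ge0$ and $p>2$, the following random variable belongs to $L^p$:
\[
\Lambda=1+\Big(\int_0^T\sup_{x,u,v}\frac{|f(s,x,0,0,u,v)|^2}{\jap x^{2k}}ds\Big)^{1/2}+\sup_{s,x}\frac{|h(s,x)|+|\Phi(x)|}{\jap x^k}.
\]
Changing $f$ on a null set, we take the integrand to be finite everywhere. For compact $U,V$, the continuity required in (H3.1) is just joint continuity. In general it allows all suprema and infima over controls to be taken over countable dense sets. The hypotheses of \cite{BL} imply (H3.1)--(H3.3).

Let $\mathcal U_{t,t'}$ and $\mathcal V_{t,t'}$ be the sets of progressively measurable processes on $[t,t']$ with values in $U$ and $V$. A \emph{strategy} of Player II is a map $\beta:\mathcal U_{t,t'}\to\mathcal V_{t,t'}$ such that, for each stopping time $\tau$, controls which agree a.e.\ on $[t,\tau]$ have images which agree a.e.\ on $[t,\tau]$. These maps form the set $\mathcal B_{t,t'}$. The set $\mathcal A_{t,t'}$ of strategies of Player I is defined symmetrically. Given $(t,x)$ and controls $u,v$, let $X=X^{t,x;u,v}$ solve
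\[
dX_s=b(s,X_s,u_s,v_s)ds+\sigma(s,X_s,u_s,v_s)dB_s,\qquad X_t=x .
\]
We denote by $G^{t,x;u,v}_{t,t'}[\eta]$ the initial value of the RBSDE on $[t,t']$ with terminal value $\eta$, generator $f(s,X_s,y,z,u_s,v_s)$ and obstacle $h(s,X_s)$. The payoff is $J(t,x;u,v)=G^{t,x;u,v}_{t,T}[\Phi(X_T)]$. The lower and upper values are
\[
W^-(t,x)=\essinf_{\beta\in\mathcal B_{t,T}}\esssup_{u\in\mathcal U_{t,T}}J(t,x;u,\beta(u)),\qquad
W^+(t,x)=\esssup_{\alpha\in\mathcal A_{t,T}}\essinf_{v\in\mathcal V_{t,T}}J(t,x;\alpha(v),v).
\]
We give the proofs for $W=W^-$. For $W^+$, exchange the roles of the players in the Hamiltonians and in \eqref{eq:delta} below.

We have $E_t[\sup_s\jap{X_s}^m]\le C_m\jap x^m$ for all $m$. Fix $p_1\in(2,p)$ and put $\bar\Lambda=\sup_t(E_t[\Lambda^{p_1}])^{1/p_1}$. Then \eqref{eq:apriori} and the inequalities of H\"older and Doob give
\begin{equation}\label{eq:growth}
|W(t,x)|\le C\bar\Lambda\jap x^k,\qquad\|\bar\Lambda\|_{L^p}\le C\|\Lambda\|_{L^p}.
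\end{equation}

We now describe the games to which \cite{BL} applies. For $N\ge1$ put
\[
\Gamma(s)=(I_d,sI_d,\dots,s^{N-1}I_d)^T,\qquad\Xi_t=\int_0^t\Gamma(s)dB_s\in\R^{Nd}.
\]
The process $(s,\Xi_s,X_s)$ has drift $\mathbf b=(1,0,b)$ and diffusion matrix $\bsig$ with blocks $0,\Gamma(s),\sigma$. For $\bq=(s,\omega,x)$, a vector $\bp$ and a symmetric matrix $A$ of dimension $1+Nd+n$, let
\begin{equation}\label{eq:F}
F(\bq;y,\bp,A)=\sup_u\inf_v\big\{\tfrac12\tr(\bsig\bsig^TA)+\mathbf b\cdot\bp+f(s,x,y,\bsig^T\bp,u,v)\big\}.
\end{equation}

\begin{definition}
The data $\hat\D$ are \emph{Markovian} if their control spaces are finite and their coefficients are obtained by putting $\xi=\Xi_t$ in deterministic Lipschitz functions $\hat b,\hat\sigma,\hat f,\hat h,\hat\Phi$ of $(t,\xi,x,y,z)$. We require $\hat h(T,\cdot)\le\hat\Phi$, and that these functions be bounded for $y=0$, $z=0$. We write $\hat F(a;y,\bp,A)$, $a=(t,\xi,x)$, for the operator \eqref{eq:F} formed with them.
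\end{definition}

\begin{lemma}[Buckdahn and Li]\label{lem:markov}
For Markovian data, the lower value is $\hat W(t,x)=\hat w(t,\Xi_t,x)$, where $\hat w$ is a bounded continuous viscosity solution, in the sense of \cite{CIL}, of
\begin{equation}\label{eq:markov}
\min\{\hat w-\hat h,\,-\hat F(a;\hat w,D\hat w,D^2\hat w)\}=0\quad\text{on }[0,T)\times\R^{Nd}\times\R^n .
\end{equation}
Moreover, $\hat W$ satisfies \eqref{eq:dpp} below.
\end{lemma}

\begin{proof}
For the game with state $(\Xi,X)$ and a deterministic initial point $(\xi,x)$, this is \cite[Proposition 3.1, Theorems 3.1, 3.2 and 4.1]{BL}. Boundedness follows from \eqref{eq:apriori}. Essential suprema and infima commute with finite $\F_t$-partitions, so $\xi$ may be replaced by a simple $\F_t$-measurable variable. The payoffs are Lipschitz in the initial point, uniformly in the controls \cite[(3.6)]{BL}. Hence $\xi$ may be replaced by $\Xi_t$.
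\end{proof}

To compare data $\D,\D'$ with different control spaces, let $\|\cdot\|_R$ be the sum of the supremum norms on $\mathcal K_R$ of the components of a function. Put
\begin{gather}
\delta_R(s)=\max\Big\{\sup_u\inf_{u'}\sup_{v'}\inf_v\|c(s,u,v)-c'(s,u',v')\|_R,\ \sup_{u'}\inf_u\sup_v\inf_{v'}\|c(s,u,v)-c'(s,u',v')\|_R\Big\},\label{eq:delta}\\
d_R(\D,\D')=\Big(\int_0^T\delta_R(s)^2ds\Big)^{1/2}+\sup_s\|h(s)-h'(s)\|_R+\|\Phi-\Phi'\|_R .\notag
\end{gather}
For bounded functions $I(u,v)$, $I'(u',v')$ and $\eps>0$, the order of the quantifiers in \eqref{eq:delta} gives
\begin{equation}\label{eq:match}
\sup_u\inf_vI-\sup_{u'}\inf_{v'}I'\le\sup\big\{I(u,v)-I'(u',v'):\|c(s,u,v)-c'(s,u',v')\|_R<\delta_R(s)+\eps\big\}.
\end{equation}
The same holds with $\D$ and $\D'$ exchanged. The next two results are proved in Appendix I.

\begin{lemma}\label{lem:approx}
Given $R\ge1$, $\eps\in(0,1]$ and a sign $\pm$, there are Markovian data $\hat\D$ such that $\|d_R(\D,\hat\D)\|_{L^p}\le\eps$, $|\hat b|+|\hat\sigma|\le L\jap x$, $\hat f$ is $2L$-Lipschitz in $(y,z)$, $\|\hat\Lambda\|_{L^p}$ is bounded independently of $R$ and $\eps$, and
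\begin{equation}\label{eq:onesided}
\hat f(a,y,z,u,v)=\hat f(a,\pi_R(y,z),u,v)\pm L|(y,z)-\pi_R(y,z)| .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:stab}
Let $\D$ and $\D^j$, $j\ge1$, satisfy (H3.1)--(H3.3) with the same $L,k,p$, and let $\sup_j\|\Lambda^j\|_{L^p}<\infty$. Suppose that $d_{R_j}(\D,\D^j)\to0$ in probability for some $R_j\to\infty$. For each $r$ there are continuous processes $D^j$ with $\sup_tD^j_t\to0$ in probability and
\[
|W(t,x)-W^j(t,x)|\le D^j_t\quad\text{a.s., for all }t\in[0,T],\ |x|\le r .
\]
\end{proposition}

\begin{theorem}\label{thm:dpp}
$W$ has a version which is a continuous field. For $0\le t<t'\le T$ and $x\in\R^n$,
\begin{equation}\label{eq:dpp}
W(t,x)=\essinf_{\beta\in\mathcal B_{t,t'}}\esssup_{u\in\mathcal U_{t,t'}}G^{t,x;u,\beta(u)}_{t,t'}\big[W(t',X^{t,x;u,\beta(u)}_{t'})\big]\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
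Take $\D^j$ from Lemma \ref{lem:approx} with $R=j$ and $\eps=1/j$. The fields $W^j$ are continuous, so $|W^j-W^l|\le D^j+D^l$ holds a.s.\ on all of $[0,T]\times\{|x|\le r\}$. Hence $W^j$ converges locally uniformly in probability, and the limit is a continuous version of $W$.

The right side of \eqref{eq:dpp} is the lower value of the game with horizon $t'$ and terminal cost $W(t',\cdot)\ge h(t',\cdot)$. By \eqref{eq:growth}, Proposition \ref{prop:stab} applies to this game and to those with terminal costs $W^j(t',\cdot)$, for a sequence $R_j$ growing slowly enough. So \eqref{eq:dpp} follows from Lemma \ref{lem:markov}.
\end{proof}

From now on $W$ is the continuous version. The convergence in Proposition \ref{prop:stab} is then locally uniform in $(t,x)$, in probability.

\section{Viscosity Solutions of the Stochastic Isaacs Equation with Obstacle: Existence}

For a stopping time $\theta$, let $\cC(\theta)$ be the space of adapted fields $\phi$ on $[\theta,T]\times\R^n$ such that $\phi,D\phi,D^2\phi$ are continuous in $(s,x)$ and
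\[
\phi(s,x)=\phi(\theta,x)+\int_\theta^s\dt\phi(r,x)dr+\int_\theta^s\dw\phi(r,x)dB_r .
\]
Here $\dt\phi$ and $\dw\phi$ are progressively measurable, and respectively $C^0$ and $C^1$ in $x$. We require that $\|\dt\phi\|_R+\|\dw\phi\|_R^2+\|D\dw\phi\|_R^2$ be a.s.\ integrable in time, for every $R$. The It\^o--Wentzell formula \cite[Theorem 3.1]{Kr} states that, along a controlled trajectory, $d\phi(s,X_s)=\mathcal G^{u_s,v_s}\phi\,ds+\mathcal Z^{u_s,v_s}\phi\,dB_s$, where
\[
\mathcal G^{u,v}\phi=\dt\phi+\tfrac12\tr(\sigma\sigma^TD^2\phi)+\tr(\sigma^TD\dw\phi)+b\cdot D\phi,\qquad
\mathcal Z^{u,v}\phi=\dw\phi+\sigma^TD\phi .
\]
The Hamiltonians of the game are $H^-=\sup_u\inf_vH^{u,v}$ and $H^+=\inf_v\sup_uH^{u,v}$, where
\[
H^{u,v}(t,x,y,z,\mathsf p,\mathsf A,\mathsf C)=\tfrac12\tr(\sigma\sigma^T\mathsf A)+\tr(\sigma^T\mathsf C)+b\cdot\mathsf p+f(t,x,y,z+\sigma^T\mathsf p,u,v)
\]
and $\mathsf C\in\R^{n\times d}$. With $\cL^\pm\phi=\dt\phi+H^\pm(t,x,\phi,\dw\phi,D\phi,D^2\phi,D\dw\phi)$, we consider the equations
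\begin{equation}\label{eq:main}
\min\{w-h,\,-\cL^\pm w\}=0\quad\text{on }[0,T)\times\R^n,\qquad w(T,\cdot)=\Phi .
\end{equation}
We write $\cL=\cL^-$. The following inequality will be used repeatedly:
\begin{equation}\label{eq:M}
\cL(\phi+\chi)-\cL\phi\le\cM\chi:=\sup_{u,v}\{\mathcal G^{u,v}\chi+L|\mathcal Z^{u,v}\chi|\}+L|\chi| .
\end{equation}
It also holds for $\cL^+$, and $\cM$ is sublinear.

Fix $\omega$. We say that $\phi$ \emph{touches $w$ from above} at $(\theta,\zeta)$ if $\phi(\theta,\zeta)=w(\theta,\zeta)$ and, for some $r>0$, $\phi\ge w$ on $[\theta,\theta+r]\times\{|x-\zeta|\le r\}$. Touching from below is defined in the same way. For a field $G$ which is continuous in $x$, we put
\[
\esslimsup G=\lim_{r\downarrow0}\ \esssup_{\theta<s<\theta+r}\ \max_{|x-\zeta|\le r}G(s,x),\qquad\essliminf G=-\esslimsup(-G).
\]
Given stopping times $\tau\le\rho$ and a set $\cO$ which is an open ball or $\R^n$, define
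\[
Q=Q(\tau,\rho,\cO)=\{(s,\omega,x):\tau\le s<\rho,\ x\in\cO\},\qquad
\bar Q=\{(s,\omega,x):\tau<\rho,\ \tau\le s\le\rho,\ x\in\bar\cO\},
\]
and $\partial Q=\bar Q\setminus Q$.

\begin{definition}\label{def:visc}
Let $w$ be a continuous field on $[\tau,T]\times\R^n$. Consider all stopping times $\theta$, all $\F_\theta$-measurable $\zeta$ and all $\phi\in\cC(\theta)$.

(i) $w$ is a \emph{subsolution in $Q$} if $\esslimsup\cL\phi\ge0$ for almost every $\omega$ such that $(\theta,\omega,\zeta)\in Q$, $w(\theta,\zeta)>h(\theta,\zeta)$, and $\phi$ touches $w$ from above at $(\theta,\zeta)$.

(ii) $w$ is a \emph{supersolution in $Q$} if $w\ge h$ on $Q$, and $\essliminf\cL\phi\le0$ for almost every $\omega$ such that $(\theta,\omega,\zeta)\in Q$ and $\phi$ touches $w$ from below at $(\theta,\zeta)$.

(iii) A \emph{viscosity subsolution} of the lower equation \eqref{eq:main} is a subsolution in $Q(0,T,\R^n)$ with $w(T,\cdot)\le\Phi$. A \emph{viscosity supersolution} is a supersolution in $Q(0,T,\R^n)$ with $w(T,\cdot)\ge\Phi$. A \emph{viscosity solution} is both. For the upper equation, $\cL^+$ replaces $\cL$.
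\end{definition}

\begin{theorem}\label{thm:exist}
Under (H3.1)--(H3.3), $W^-$ and $W^+$ are viscosity solutions of the lower and the upper equation \eqref{eq:main}, respectively.
\end{theorem}

We first show that classical solutions are viscosity solutions. We then compare $W$ with sub- and supersolutions in a cylinder, and deduce the theorem.

\begin{lemma}\label{lem:loc}
Let $g$ be a continuous field on $[\theta,T]\times\R^n$, and let $G$ be progressively measurable and continuous in $x$. Suppose that, with positive probability, $\theta<T$, the function $0$ touches $g$ from above at $(\theta,\zeta)$, and $\essliminf G>0$. Then there are $\eps>0$, a ball $\cO$ and a stopping time $\rho\ge\theta$ such that $P(\rho>\theta)>0$ and, on $\{\rho>\theta\}$,
\[
\{|x-\zeta|<\eps\}\subset\cO,\quad g(\theta,\zeta)=0,\quad g\le0\text{ on }[\theta,\rho]\times\bar\cO,\quad\min_{\bar\cO}G(s,\cdot)\ge\eps\text{ for a.e. }s\in[\theta,\rho].
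\]
We may also require a given continuous adapted process to be bounded on $[\theta,\rho]$ on this event.
\end{lemma}

\begin{proof}
Take $\eps$ and $\cO$ rational. Where one of the first two conditions fails, put $\rho=\theta$. Elsewhere let $\rho$ be the infimum, capped by $T$, of those $s$ for which the set
\[
\{r\in[\theta,s]:\max_{\bar\cO}g(r,\cdot)>0\text{ or }\min_{\bar\cO}G(r,\cdot)<\eps\}
\]
has positive measure. One of these countably many stopping times has $P(\rho>\theta)>0$. For the last assertion, stop also when the modulus of the given process reaches a high level.
\end{proof}

\begin{lemma}\label{lem:classical}
Let $\phi\in\cC(\tau)$. If $\cL\phi\ge0$ a.e.\ in $Q$, then $\phi$ is a subsolution in $Q$. If $\cL\phi\le0$ a.e.\ in $Q$ and $\phi\ge h$ on $Q$, then $\phi$ is a supersolution in $Q$.
\end{lemma}

\begin{proof}
For $g\in\cC(\theta)$ put $N^{u,v}=\mathcal G^{u,v}g+L|\mathcal Z^{u,v}g|$ and $G=\sup_{u,v}N^{u,v}$. We claim that $\essliminf G\le0$ a.s.\ on the set where $\theta<T$ and $0$ touches $g$ from above at $(\theta,\zeta)$. The lemma then follows from \eqref{eq:M}, with $g$ the lower minus the upper of the two touching fields.

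Suppose that the claim fails. Apply Lemma \ref{lem:loc} so that $\max_{\bar\cO}|g|$ and $\int_\theta^\cdot\sup_{\bar\cO\times U\times V}|N|ds$ are bounded up to $\rho$. For $j\ge1$ put $\theta_i=\theta+i/j$, and build a trajectory $X$ from $(\theta,\zeta)$ as follows. For $s\in[\theta_i,\theta_{i+1})$, let $(u_s,v_s)$ be the first term of a dense sequence for which
\[
N^{u,v}(s,X_{\theta_i})>G(s,X_{\theta_i})-\eps/2 .
\]
Let $\rho_j$ be the minimum of $\rho$ and the exit time of $X$ from $\cO$.

The coefficients $b,\sigma$ are bounded on $\cO$. Hence $P(\rho_j-\theta>c_0)\ge c_0$ for some $c_0>0$ independent of $j$, and the oscillation of $X_{\cdot\wedge\rho_j}$ over intervals of length $1/j$ tends to $0$ in probability. The functions $N^{u,v}(s,\cdot)$ are equicontinuous on $\bar\cO$. Therefore
\[
\int_\theta^{\rho_j}N^{u_s,v_s}(s,X_s)ds\ge\tfrac\eps2(\rho_j-\theta)-r_j,
\]
where the $r_j$ are uniformly bounded and tend to $0$ in probability.

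By the It\^o--Wentzell formula and Girsanov's theorem, with a kernel bounded by $L$, the process $g(s,X_s)-\int_\theta^sN^{u_r,v_r}(r,X_r)dr$ stopped at $\rho_j$ is a bounded martingale under a measure $P^j$. Since $g\le0$ and $g(\theta,\zeta)=0$, we get $\frac\eps2E^j[\rho_j-\theta]\le E^j[r_j]$. The densities $dP^j/dP$ and their inverses are bounded in $L^2$. So the right side tends to $0$ and the left side does not, a contradiction.
\end{proof}

\begin{proposition}\label{prop:local}
Let $Q=Q(\tau,\rho,\cO)$, where $\cO$ is a ball.

(i) If $w$ is a subsolution in $Q$, bounded above on $\bar Q$, and $w\le W$ on $\partial Q$, then $w\le W$ on $\bar Q$.

(ii) If $w$ is a supersolution in $Q$, bounded below on $\bar Q$, and $w\ge W$ on $\partial Q$, then $w\ge W$ on $\bar Q$.
\end{proposition}

\begin{proof}[Proof]
We prove (i) and indicate the changes for (ii) at the end. Two constants $\lambda$ and $C_1$, depending only on $L,T,\cO$ and the Lipschitz constant of $b,\sigma$ on $\bar\cO$, will be fixed in Step 3.

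\emph{Step 1: a BSDE which absorbs the errors.} Let $j$ be so large that $\bar\cO\subset\{|x|\le j\}$. By (H3.1) and dominated convergence, we can choose $\nu\ge j$ such that
\[
\varpi_s=\sup\big\{|f(s,x,y,z,u,v)-f(s,x',y,z,u,v)|-\nu|x-x'|^2:\ x,x'\in\bar\cO,\ |(y,z)|\le j,\ u,v\big\}
\]
has $\mathcal H^2$-norm at most $1/j$. Take $\hat\D$ from Lemma \ref{lem:approx} with $R=j$, $\eps=1/(j\nu)$ and the sign $+$. Put
\[
e_s=\varpi_s+C_1\nu\delta_j(s),\qquad\Delta(s,x,x')=w(s,x)-\hat W(s,x')-\nu|x-x'|^2 .
\]
Let $\Sigma(\omega)$ be the compact set of those $(s,x,x')$ with $(s,\omega,x)\in\bar Q$ and $x'\in\bar\cO$ for which either $s\ge\rho\wedge(T-1/j)$ or $(x,x')\notin\cO\times\cO$. Choose $\gamma>0$ with $\gamma\|\Xi\|_{\mathcal S^2}\le1/j$. With $\sup\emptyset=0$, define
\[
\eta_t=\sup_{\Sigma\cap\{s\le t\}}\Delta^++\sup_{s\le t,\ x,x'\in\bar\cO}\big(|h(s,x)-\hat h(s,\Xi_s,x')|-\nu|x-x'|^2\big)+\gamma\sup_{s\le t}|\Xi_s| .
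\]
This process is nonnegative, adapted, increasing and right-continuous.

As $j\to\infty$, we have $\hat W\to W$ and $\hat h\to h$ uniformly on $[0,T]\times\bar\cO$, in probability. The fields $w,W,h$ are continuous, $\nu\to\infty$, and $w\le W$ on $\partial Q$. By compactness, $\eta_T\to0$ in probability. By \eqref{eq:growth}, the first two terms of $\eta_T$ are bounded in $L^p$, so $\eta_T\to0$ in $L^2$. Also $e\to0$ in $\mathcal H^2$. Let
\[
Y_t=\eta_T+\int_t^T(L|Y_s|+L|Z_s|+e_s)ds-\int_t^TZ_sdB_s .
\]
Then $Y_t\ge E_t[\eta_T]\ge\eta_t$ for all $t$, $\cM Y=-e$, and $Y\to0$ in $\mathcal S^2$. It therefore suffices to prove, for fixed $j$, that
\begin{equation}\label{eq:claim}
w-Y\le\hat W\quad\text{on }\bar Q .
\end{equation}

\emph{Step 2: a deterministic envelope.} Put $\mathbb D=[0,T]\times\R^{Nd}\times\bar\cO$ and $\Pi(s,\omega,x)=(s,\Xi_s(\omega),x)$. For $a=(t,\xi,x)\in\mathbb D$ let
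\[
\bar w(a)=\lim_{r\downarrow0}\ \esssup\{(w-Y)(\bq):\bq\in Q,\ |\Pi\bq-a|<r\}\in[-\infty,\infty),
\]
where the essential supremum refers to $ds\,dP\,dx$. This function is upper semicontinuous, and $\bar w(a)\le C-\gamma|\xi|$. Using a countable base of $\mathbb D$ and the continuity of $w-Y$ in $(s,x)$, we see that a.s.
\begin{equation}\label{eq:env}
w-Y\le\bar w\circ\Pi\quad\text{everywhere on }\bar Q .
\end{equation}

Call $a=(t,\xi,x)$ \emph{active} if $\bar w(a)>\hat w(t,\xi,x')+\nu|x-x'|^2$ for some $x'\in\bar\cO$. Suppose this holds. If $\bq=(s,\omega,\tilde x)\in\bar Q$ is such that $(\Pi\bq,(w-Y)(\bq))$ is close enough to $(a,\bar w(a))$, then $\Delta(s,\tilde x,x')>Y_s\ge\eta_s$. The definition of $\eta$ and the inequality $\hat w\ge\hat h$ then give
\begin{equation}\label{eq:active}
s<\rho\wedge(T-1/j),\qquad\tilde x,x'\in\cO,\qquad w(\bq)>h(\bq).
\end{equation}
Such points $\bq$ exist arbitrarily close, by the definition of $\bar w$. Hence $t\le T-1/j$ and $x'\in\cO$.
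\renewcommand{\qedsymbol}{}
\end{proof}

The next lemma transfers the subsolution property from $w$ to $\bar w$.

\begin{lemma}\label{lem:transfer}
Let $a$ be active and let $(\bp,A)\in\bar J^{2,+}\bar w(a)$. There are points $\bq_i=(s_i,\omega_i,x_i)\in Q$ with $\Pi\bq_i\to a$ and
\[
\liminf_{i\to\infty}\big[F(\bq_i;\bar w(a),\bp,A)-e_{s_i}(\omega_i)\big]\ge0 .
\]
\end{lemma}

\begin{proof}
The operator $F$ is Lipschitz in $(y,\bp,A)$, uniformly on $Q$. Points $a'$ with $(a',\bar w(a'))$ near $(a,\bar w(a))$ are also active. By a diagonal argument we may thus assume that $(\bp,A)\in J^{2,+}\bar w(a)$. Then there are $\varphi\in C^2$ and $r\in(0,1)$ such that $(\varphi,D\varphi,D^2\varphi)(a)=(\bar w(a),\bp,A)$ and
\[
\bar w(a')\le\varphi(a')-|a'-a|^4\quad\text{for }a'\in\mathbb D,\ |a'-a|\le2r .
\]
Put $g=w-Y-\varphi\circ\Pi$. Decreasing $r$, we may assume that \eqref{eq:active} holds whenever $\bq\in\bar Q$, $|\Pi\bq-a|\le2r$ and $g(\bq)>-r$. Let $0<\eps<r^4$.

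By the definition of $\bar w$ and Fubini's theorem, there are a deterministic point $(s_0,x_0)$ and an event $\Omega_0\in\F_{s_0}$ of positive probability on which
\[
(s_0,\omega,x_0)\in Q,\qquad|\Pi(s_0,\omega,x_0)-a|<r,\qquad g(s_0,x_0)>-\eps .
\]
On $\Omega_0$, let $\rho_0$ be the minimum of $\rho$ and the first time after $s_0$ at which $|(s,\Xi_s)-(t,\xi)|=r$. Define
\[
S_s=\mathbf 1_{\Omega_0}\max\{(g(s\wedge\rho_0,\tilde x)+\eps)^+:\tilde x\in\bar\cO,\ |\tilde x-x|\le r\},\qquad s_0\le s\le T .
\]
By \eqref{eq:env}, $0\le S\le\eps$. If $S_s>0$, each maximizing point $\bq$ satisfies $|\Pi\bq-a|^4<\eps<r^4$, and hence \eqref{eq:active}. In particular $s<\rho_0$, and the maximum is interior. Thus $S_T=0$, while $S_{s_0}>0$ on $\Omega_0$.

Take $\theta$ and $M$ from Lemma \ref{lem:snell}, and let $\zeta$ be an $\F_\theta$-measurable maximizer for $S_\theta$. On $\{S_\theta>0\}$, the field
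\[
\phi=\varphi\circ\Pi+Y+M-\eps\in\cC(\theta)
\]
touches $w$ from above at $(\theta,\zeta)$, and $w>h$ there. So $\esslimsup\cL\phi\ge0$ a.s.\ on this event, which has positive probability. On the other hand, It\^o's formula and \eqref{eq:M} give
\[
\cL\phi(\bq)\le\cL(\varphi\circ\Pi)(\bq)+\cM Y+\cM(M-\eps)=F\big(\bq;(\varphi,D\varphi,D^2\varphi)(\Pi\bq)\big)-e_s+L|M_s-\eps| .
\]
Since $|M_\theta-\eps|\le\eps$, there is $\bq\in Q$ with $|\Pi\bq-a|^4<\eps$ and
\[
F\big(\bq;(\varphi,D\varphi,D^2\varphi)(\Pi\bq)\big)-e_s\ge-(L+1)\eps .
\]
Letting $\eps\to0$ gives the sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} (continued)]
\emph{Step 3: doubling the variables.} Suppose that \eqref{eq:claim} fails. By \eqref{eq:env},
\[
\kappa=\max_{t,\xi,x,x'}\big\{e^{-\lambda(T-t)}(\bar w(t,\xi,x)-\hat w(t,\xi,x'))-\nu|x-x'|^2\big\}>0 .
\]
The maximum exists because $\hat w$ is bounded and $\bar w\le C-\gamma|\xi|$. Put
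\[
\Psi(t,x,x')=e^{\lambda(T-t)}(\kappa+\nu|x-x'|^2),\qquad\Psi_m(a,a')=\Psi(t,x,x')+\tfrac m2|(t,\xi)-(t',\xi')|^2 .
\]
Let $(a,a')=(a_m,a'_m)$ maximize $\bar w(a)-\hat w(a')-\Psi_m(a,a')$ over $\mathbb D^2$. These points stay bounded. The supremum of $\bar w-\hat w-\Psi$ over $(t,\xi)=(t',\xi')$ is $0$. So the usual argument \cite[Proposition 3.7]{CIL} shows that, as $m\to\infty$,
\begin{equation}\label{eq:double}
m|(t,\xi)-(t',\xi')|^2\to0,\qquad\bar w(a)-\hat w(a')-\Psi(t,x,x')\to0 .
\end{equation}
Along a subsequence, $(a,a')\to(a_*,a'_*)$ with $\bar w(a_*)-\hat w(a'_*)=\Psi(t_*,x_*,x'_*)$. Hence $a_*$ is active, $t_*<T$ and $x'_*\in\cO$. For large $m$ it follows that $a$ is active, $t'<T$ and $x'\in\cO$.

Apply Lemma \ref{lem:ishii} with $\eps=1/m$, after truncating $\bar w$ from below at a level far beneath $\bar w(a)$. With $\mu=\nu e^{\lambda(T-t)}$, the gradients are
\[
\bp'=\big(m(t-t'),\,m(\xi-\xi'),\,2\mu(x-x')\big),\qquad\bp=\bp'-(\lambda\Psi,0,0).
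\]
Put $y=\bar w(a)$ and $y'=\hat w(a')$. By \eqref{eq:markov}, $\hat F(a';y',\bp',A')\le0$. With $\bq_i$ from Lemma \ref{lem:transfer}, we obtain
\begin{equation}\label{eq:lower}
\liminf_{i\to\infty}\big[F(\bq_i;y,\bp,A)-\hat F(a';y',\bp',A')-e_{s_i}(\omega_i)\big]\ge0 .
\end{equation}

We bound $F-\hat F$ by \eqref{eq:match} at $(s_i,\omega_i)$, with $R=j$ and $\eps=1/m$. Take pairs $(u,v)$, $(u',v')$ as in \eqref{eq:match}. Evaluate $b,\sigma,f$ at $(\bq_i,u,v)$ and $\hat b,\hat\sigma,\hat f$ at $(a',u',v')$. Write $\delta,\varpi,e$ for the values of $\delta_j,\varpi,e$ at $(s_i,\omega_i)$. Terms $o(1)$ vanish, uniformly in the controls, when $i\to\infty$ and then $m\to\infty$. Constants $C$ do not depend on $j$ or $\lambda$.

The Markovian coefficients are Lipschitz in $(t,\xi)$. Hence $|b-\hat b|+|\sigma-\hat\sigma|\le C|x-x'|+\delta+o(1)$. The left side is also bounded by $C$, so
\begin{equation}\label{eq:coef}
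|b-\hat b|^2+|\sigma-\hat\sigma|^2\le C(|x-x'|^2+\delta)+o(1).
\end{equation}
Apply the matrix inequality of Lemma \ref{lem:ishii} to the columns of $(\bsig,\hat{\bsig})$, whose time components vanish. Since $\Gamma$ is Lipschitz, \eqref{eq:double} yields
\[
\tfrac12\tr(\bsig\bsig^TA)-\tfrac12\tr(\hat{\bsig}\hat{\bsig}^TA')\le\tfrac m2|\Gamma(s_i)-\Gamma(t')|^2+\mu|\sigma-\hat\sigma|^2+o(1)=\mu|\sigma-\hat\sigma|^2+o(1).
\]
The first order terms give
\[
\mathbf b\cdot\bp-\hat{\mathbf b}\cdot\bp'=-\lambda\Psi+2\mu(x-x')\cdot(b-\hat b).
\]
For $z=\bsig^T\bp$ and $z'=\hat{\bsig}^T\bp'$, \eqref{eq:double} gives $|z-z'|\le2\mu|x-x'||\sigma-\hat\sigma|+o(1)$ and $|y-y'|=\Psi+o(1)$.

We have no bound on $z'$, and this is the reason for \eqref{eq:onesided}. With the sign $+$, it yields
\[
f(y',z')-\hat f(y',z')\le f(\pi_j(y',z'))-\hat f(\pi_j(y',z'))\le\varpi+\nu|x-x'|^2+\delta+o(1).
\]
Adding these estimates and using \eqref{eq:coef} and $1\le\nu\le\mu$, we find $C_0$, independent of $j$ and $\lambda$, such that
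\[
F-\hat F\le(L-\lambda)\Psi+C_0\mu(|x-x'|^2+\delta)+\varpi+o(1).
\]
Fix $\lambda=L+C_0+1$ and $C_1=C_0e^{\lambda T}$. As $\mu|x-x'|^2\le\Psi$ and $\Psi\ge\kappa$, we get $F-\hat F-e\le-\kappa+o(1)$. This contradicts \eqref{eq:lower} and proves (i).

For (ii), take the sign $-$ in \eqref{eq:onesided} and put $\Delta=\hat W(s,x')-w(s,x)-\nu|x-x'|^2$. Replace $\bar w$ by the corresponding lower envelope of $w+Y$. In Lemma \ref{lem:transfer} use the test fields $\varphi\circ\Pi-Y-M+\eps$; no condition on the obstacle is needed there. The only new point is that the subsolution inequality for $\hat w$ requires $\hat w(a')>\hat h(a')$. Since $w\ge h$ and $Y\ge\eta$, we have
\[
\Delta(s,\tilde x,x')-Y_s\le(\hat w-\hat h)(s,\Xi_s,x')\quad\text{on }\bar Q .
\]
Passing to the envelope gives $(\hat w-\hat h)(a'_*)\ge\kappa$. Thus $\hat F(a';\cdot)\ge0$ for large $m$, and Step 3 applies with the signs reversed.
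\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By definition $W\ge h$ and $W(T,\cdot)=\Phi$. Suppose that $W$ is not a subsolution. Then, for some $\theta,\zeta,\phi$, the following holds with positive probability: $\theta<T$, $\phi$ touches $W$ from above at $(\theta,\zeta)$, $W>h$ there, and $\esslimsup\cL\phi<0$. By \eqref{eq:M}, the last property is shared by
\[
\phi_1=\phi+|x-\zeta|^4+(s-\theta)^2 .
\]
Apply Lemma \ref{lem:loc} to $g=W-\phi$ and $G=\min\{-\cL\phi_1,\phi_1-h\}$, so that $\phi_1$ is bounded on $\bar Q$, where $Q=Q(\theta,\rho,\cO)$. Put $c_0=\min\{\eps^4,\eps/(1+L)\}$. Let $Y$ solve the BSDE with generator $-L|z|$ and terminal value $\min\{c_0,(\rho-\theta)^2\}$. By Girsanov's theorem,
\[
0\le Y\le c_0,\qquad Y_\rho\le(\rho-\theta)^2,\qquad Y_\theta>0\text{ on }\{\theta<\rho\}.
\]
Moreover $\cM(-Y)=LY\le\eps$. Hence $\phi_2=\phi_1-Y$ satisfies $\cL\phi_2\le0$ and $\phi_2\ge h$ in $Q$, and $\phi_2\ge W$ on $\partial Q$. Lemma \ref{lem:classical} and Proposition \ref{prop:local}(ii) give $\phi_2(\theta,\zeta)\ge W(\theta,\zeta)$ on $\{\theta<\rho\}$. This means $Y_\theta\le0$ there, a contradiction.

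For the supersolution property, argue in the same way with $g=\phi-W$, $\phi_1=\phi-|x-\zeta|^4-(s-\theta)^2$, $G=\cL\phi_1$ and $\phi_2=\phi_1+Y$, and use Proposition \ref{prop:local}(i).
\end{proof}

\section{Viscosity Solutions of the Stochastic Isaacs Equation with Obstacle: Uniqueness}

Put $\psi(x)=(1+\log\jap x)^2$. Let $\Theta$ be the class of continuous fields $w$ such that
\[
\sup_{t,x}|w(t,x)|e^{-A\psi(x)}\in L^q\quad\text{for some }A>0\text{ and }q>1 .
\]
For deterministic $w$ this is the growth condition of \cite{BBP,BL}. By \eqref{eq:growth}, $W^\pm\in\Theta$.

\begin{theorem}\label{thm:comp}
Assume (H3.1)--(H3.3). If $w_1\in\Theta$ is a viscosity subsolution and $w_2\in\Theta$ is a viscosity supersolution of the lower equation \eqref{eq:main}, then a.s.
\[
w_1\le W^-\le w_2\quad\text{on }[0,T]\times\R^n .
\]
The same holds for the upper equation and $W^+$. In particular, $W^-$ and $W^+$ are the unique viscosity solutions of these equations in $\Theta$.
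\end{theorem}

\begin{proof}
Write $w=w_1$. Increasing $A$ and decreasing $q>1$, we may assume that
\[
N_t=\sup_x(|w|+|W|)(t,x)e^{-A\psi(x)}
\]
is continuous and that $N^*=\sup_tN_t\in L^q$. Put $q_1=\sqrt q$ and $A_1=Aq_1/(q_1-1)$. For $\delta>0$, Young's inequality gives
\begin{equation}\label{eq:young}
w-W\le N_te^{A\psi}\le\delta e^{A_1\psi}+C_\delta N_t^{q_1}.
\end{equation}
We use the barrier of \cite{BBP}. Let $\chi=\exp\{(A_1+K(t_1-t))\psi(x)\}$ on an interval $[t_0,t_1]$ of length at most $1/K$. Since $\jap x|D\psi|+\jap x^2|D^2\psi|\le C\sqrt\psi$, we have
\[
\cM\chi\le\chi\psi\,\big(C(A_1+1)^2-K\big)\le0
\]
for a suitable $K$ which does not depend on the interval. By backward induction, it suffices to show that $w\le W$ at time $t_1$ implies $w\le W$ on $[t_0,t_1]$.

Let $\rho_R=\inf\{t\ge t_0:N_t\ge R\}\wedge t_1$. Let $Y^R$ solve the BSDE with generator $L(|y|+|z|)$ and terminal value $\eta_R=C_\delta R^{q_1}\mathbf 1_{\{\rho_R<t_1\}}$. Then $Y^R\ge0$, $Y^R_{\rho_R}\ge\eta_R$ and $\cM Y^R=0$.

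Consider $\tilde w=w-\delta\chi-Y^R$ on $Q=Q(t_0,\rho_R,\cO)$. If $\phi$ touches $\tilde w$ from above, then $\phi+\delta\chi+Y^R$ touches $w$ from above. Also $\tilde w\le w$. So by \eqref{eq:M}, $\tilde w$ is a subsolution in $Q$. It is bounded above on $\bar Q$. By \eqref{eq:young} and the induction hypothesis, $\tilde w\le W$ at time $\rho_R$ on $\{t_0<\rho_R\}$. If $\cO$ is a large centered ball, then $Re^{A\psi}\le\delta\chi$ on $\partial\cO$, so $\tilde w\le W$ on all of $\partial Q$. Proposition \ref{prop:local} gives
\[
w(t,x)\le W(t,x)+\delta\chi(t,x)+Y^R_t\quad\text{on }\{t_0\le t<\rho_R\},\ \text{for all }x .
\]
By \eqref{eq:diff}, $E[(Y^R_t)^{q_1}]\le C'_\delta R^qP(N^*\ge R)\to0$. Let $R\to\infty$ and then $\delta\to0$. For $w_2$, apply the same argument to $w_2+\delta\chi+Y^R$.
\end{proof}

\begin{remark}\label{rem:tests}
The proof tests $w_1$ and $w_2$ only with fields $\varphi(s,\Xi_s,x)+I_s$, where $\varphi$ is a deterministic $C^2$ function and $I$ is an It\^o process. So existence and uniqueness hold for every class of test fields between this one and $\cC(\theta)$. All statements also hold without reflection: delete the obstacle throughout, and use \cite{BL08} in Lemma \ref{lem:markov}.
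\end{remark}

\begin{remark}\label{rem:sharp}
It is shown in \cite{BBP} that the growth condition in $x$ cannot be weakened in general. The condition $q>1$ is sharp as well. Take $d=1$, $b=\sigma=0$, $f=z$, $h=-1$ and $\Phi=0$, so that $W=0$. Let $\tilde P$ be the equivalent measure under which $\tilde B_t=B_t-t$ is a Brownian motion. Choose $0=t_0<t_1<\dots\uparrow T$ with $l_i=t_i-t_{i-1}=c_0i^{-3/2}$, and put
\[
A_i=\{\tilde B_{t_i}-\tilde B_{t_{i-1}}>\sqrt{l_i}\}.
\]
Then $\tilde P(A_i)=p_0$ does not depend on $i$, and $P(A_i)\le p_0e^{-\sqrt{l_i}}$. Define $Y_t=p_0^{-j}\tilde P(A_1\cap\dots\cap A_j|\F_t)$ for $t\le t_j$. Almost surely some $A_i$ fails, and then $Y$ vanishes from $t_i$ on. So $Y$ extends to an It\^o process on $[0,T]$ with $dY=-Zdt+ZdB$, $Y_0=1$ and $Y_T=0$. By Lemma \ref{lem:classical} it is a second viscosity solution. Yet
\[
E\big[\sup_tY_t\big]\le\sum_{j\ge0}p_0^{-j-1}P(A_1\cap\dots\cap A_j)\le p_0^{-1}\sum_{j\ge0}\exp\Big(-\sum_{i\le j}\sqrt{l_i}\Big)<\infty .
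\]
\end{remark}

We say that the \emph{stochastic Isaacs condition} holds if, for a.e.\ $(t,\omega)$, $H^-=H^+$ for all $(x,y,z,\mathsf p,\mathsf A,\mathsf C)$.

\begin{theorem}\label{thm:value}
Under (H3.1)--(H3.3) we have $W^-\le W^+$. The following are equivalent.

(a) The stochastic Isaacs condition holds.

(b) $W^-=W^+$ for all data $(U,V,b,\sigma,f+\ell,h',\Phi')$ which satisfy (H3.1)--(H3.3) and in which $\ell$ depends only on $(t,\omega,x)$.
\end{theorem}

\begin{proof}
Since $H^-\le H^+$, the field $W^-$ is a subsolution of the upper equation, so $W^-\le W^+$. Under (a) the two equations coincide, also after adding $\ell$. Then (b) follows from Theorem \ref{thm:comp}.

Assume (b). Let $\phi(t,x)=\varphi(B_t,x)$ with $\varphi\in C_c^\infty(\R^{d+n})$. Take $\ell=-\cL^-\phi$, $h'=\phi-1$ and $\Phi'=\phi(T,\cdot)$, where $\cL^\pm$ keep their original meaning. These data satisfy the hypotheses. By Lemma \ref{lem:classical} and Theorem \ref{thm:comp}, their lower value is $\phi$. By (b) and Theorem \ref{thm:exist}, $\phi$ is a supersolution of their upper equation.

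Put $G=\cL^+\phi-\cL^-\phi\ge0$. Fix a ball $\cO$ with center $x_0$, and let $\gamma_s=1\wedge\min_{\bar\cO}G(s,\cdot)$. Suppose that $\gamma$ does not vanish a.e. Then the BSDE with generator $\gamma_s-L|z|$ and terminal value $0$ has a bounded solution $Y$ with $Y_0>0$. Apply Lemma \ref{lem:snell} to $S_s=(Y_s-\eps(T-s))^+$, where $0<\eps<Y_0/T$. The process $\chi_s=M_s-Y_s+\eps(T-s)$ is nonnegative, and it vanishes at $\theta$ on $\{S_\theta>0\}$. On this event $\phi-\chi$ touches $\phi$ from below at $(\theta,x_0)$. But $\cM\chi\le\gamma-\eps+L\chi$, so \eqref{eq:M} gives
\[
\cL^+(\phi-\chi)+\ell\ge G-\gamma+\eps-L\chi\ge\eps-L\chi\quad\text{on }\cO .
\]
This contradicts the supersolution property. Using rational balls, we conclude that $G(t,\cdot)\equiv0$ for a.e.\ $(t,\omega)$. Now let $\varphi$ range over the rational quadratic polynomials, cut off outside balls of integer radius. At each point their second order jets are dense, and (a) follows by continuity.
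\end{proof}

\begin{remark}
The variable $\mathsf C$ does not appear in the Isaacs condition of \cite{BL}, but it cannot be omitted here. Let $n=d=1$, $U=V=\{-1,1\}$, $b=f=0$ and $\sigma=uv$. Then $H^\pm=\frac12\mathsf A\pm|\mathsf C|$, so the Markovian condition holds. For $\Phi=xB_T$ and $h=xB_t-T-1$, Theorem \ref{thm:comp} gives $W^\pm(t,x)=xB_t\pm(T-t)$.
\end{remark}

\section{Appendix I: Proofs Omitted from Section 3}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
\emph{Step 1: finite control spaces.} Let $U_i$ and $V_l$ consist of the first $i$ and $l$ terms of dense sequences. Fix $(s,\omega)$. By the Arzel\`a--Ascoli theorem, the functions $c(s,u,v)$ form a relatively compact set for $\|\cdot\|_R$. Let $\mathcal X(u)$ be the closure of $c(s,u,V)$. By (H3.1), the map $\mathcal X$ is continuous for the Hausdorff distance $d_H$, and its range is totally bounded. The distance $\delta_R(s)$ between $\D$ and its restriction to $U_i\times V_l$ is at most
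\[
\sup_u\min_{u'\in U_i}d_H(\mathcal X(u),\mathcal X(u'))+\max_{u'\in U_i}d_H\big(\mathcal X(u'),c(s,u',V_l)\big).
\]
This tends to $0$ as $l\to\infty$ and then $i\to\infty$. By dominated convergence, $d_R\to0$ in $L^p$. We may therefore assume that $U,V$ are finite, and approximate uniformly in $(u,v)$.

\emph{Step 2: finitely many Wiener integrals.} Let $\mathbb K$ be a closed convex subset of a separable Banach space, and let $\mathbb K_0$ be dense in $\mathbb K$. We claim that every continuous adapted $\mathbb K$-valued process $\mathcal Y\in\mathcal S^p$ is an $\mathcal S^p$-limit of finite sums
\begin{equation}\label{eq:cyl}
\sum_i\psi_i(t,\Xi_t)\,\mathsf k_i,\qquad\mathsf k_i\in\mathbb K_0,\quad\psi_i\ge0\text{ Lipschitz},\quad\sum_i\psi_i=1 .
\end{equation}
Let $\vartheta_l$ be the hat functions of a fine grid $(t_l)$, and put $t_{-1}=0$. Then $\sum_l\vartheta_l(t)\mathcal Y_{t_{l-1}}$ is close to $\mathcal Y$ in $\mathcal S^p$. Each $\mathcal Y_{t_{l-1}}$ is close in $L^p$ to a sum $\sum_i\psi_i(B_{r_1},\dots,B_{r_m})\mathsf k_i$, where $r_1,\dots,r_m\le t_{l-1}$ and $(\psi_i)$ is a Lipschitz partition of unity. To see this, approximate by a simple variable, approximate its vector of indicators by a Lipschitz cylindrical function, and project on the simplex. Where $\vartheta_l(t)\ne0$, each $B_r$ above equals $B_{r\wedge t}$. Finally, approximate $\mathbf 1_{[0,r]}$ by polynomials in $L^2(0,T)$. This shows that $B_{r\wedge t}$ is an $\mathcal S^p$-limit of linear functions of $\Xi_t$, with $N\to\infty$. The claim follows.

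\emph{Step 3.} Let $\mathbb K$ be the set of continuous triples $(b,\sigma,f)$ on $\mathcal K_R\times U\times V$ such that $b,\sigma$ do not depend on $(y,z)$, $|b|+|\sigma|\le L\jap x$, and $f$ is $L$-Lipschitz in $(y,z)$. The triples which are Lipschitz in $x$ are dense in $\mathbb K$: compose with $\pi_R$, mollify in $x$ at scale $\eps'$, and divide by $1+\eps'$. The averages
\[
\frac1{\eps'}\int_{(t-\eps')^+}^tc(s)\,ds
\]
are continuous $\mathbb K$-valued processes in $\mathcal S^p$, and they converge to $c$ in $L^p(\Omega;L^2(0,T))$. So $c$ is approximated in that norm by sums \eqref{eq:cyl}. Step 2 applies directly to $h$, with $\mathbb K=C(\{|x|\le R\})$, and its proof applies to $\Phi$.

Replace $\hat\Phi$ by $\hat\Phi\vee\hat h(T,\cdot)$. Since $\Phi=\Phi\vee h(T,\cdot)$, the error stays small. Extend the approximants to all $x$ by composition with $\pi_R$, and to all $(y,z)$ by \eqref{eq:onesided}. The resulting data are Markovian. As $\jap{\pi_Rx}\le\jap x$, the variable $\hat\Lambda$ is at most $\Lambda$ plus the approximation errors.
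\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $\delta^j$ be the distance \eqref{eq:delta} between $\D$ and $\D^j$ at radius $R_j$, and put $\eps_j=d_{R_j}(\D,\D^j)+\sqrt T/j$. Call two pairs of control processes $(u,v)$ and $(u',v')$ \emph{matched} if
\[
\|c(s,u_s,v_s)-c^j(s,u'_s,v'_s)\|_{R_j}<\delta^j(s)+1/j\quad\text{for all }(s,\omega).
\]

\emph{Step 1: matched controls have close payoffs.} Fix $t$ and $|x|\le r$. Let $(X,Y,Z)$ correspond to $(\D,u,v)$ and $X^j$ to $(\D^j,u',v')$. Put
\begin{align*}
\mathcal R={}&|\Phi(X_T)-\Phi^j(X^j_T)|+\sup_s|h(s,X_s)-h^j(s,X^j_s)|\\
&+\int_t^T|f(s,X_s,Y_s,Z_s,u_s,v_s)-f^j(s,X^j_s,Y_s,Z_s,u'_s,v'_s)|ds,\\
\mathcal N={}&\sup|X|+\sup|X^j|+\int_t^T|(Y_s,Z_s)|^2ds .
\end{align*}
By \eqref{eq:apriori} and H\"older's inequality,
\[
E_t[\mathcal R^2+\mathcal N]\le M^j_t:=C_rE_t[(\Lambda+\Lambda^j)^p].
\]
By Doob's inequality, the variables $\sup_tM^j_t$ are bounded in probability.

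Let $r\vee1<R\le R_j$ and $\kappa>0$. Consider the moduli of continuity in $x$ of $f$, $h$ and $\Phi$ on $\mathcal K_R$, at distance $\kappa$ and uniformly in the controls. Let $\omega_R(\kappa)$ be their sum, after integrating the first in time and maximizing the second in time. Then $\omega_R(\kappa)\to0$ a.s.\ as $\kappa\to0$. Since $|(y,z)-\pi_R(y,z)|\le|(y,z)|^2/R$, on the event $\{\mathcal N\le\sqrt R,\ \sup|X-X^j|\le\kappa\}$ we have
\[
\mathcal R\le\omega_R(\kappa)+(1+\sqrt T)\eps_j+2L/\sqrt R .
\]
Stop $X$ and $X^j$ when one of them leaves the ball of radius $R$. On this ball $b,\sigma$ are $L_R$-Lipschitz, and all the state coefficients are bounded. Gronwall's lemma gives
\[
P\big(\mathcal N\le\sqrt R,\ \sup|X-X^j|>\kappa\,\big|\,\F_t\big)\le C_R\kappa^{-2}E_t[\eps_j\wedge1].
\]
Therefore
\[
E_t[\mathcal R\wedge1]\le I^j_t:=\frac{M^j_t+2L}{\sqrt R}+E_t[\omega_R(\kappa)\wedge1]+C_R(1+\kappa^{-2})E_t[\eps_j\wedge1].
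\]
Let $j\to\infty$, then $\kappa\to0$, then $R\to\infty$, and use Doob's inequality. A diagonal choice of $R$ and $\kappa$, depending on $j$, makes $\sup_tI^j_t\to0$ in probability. For the finitely many remaining $j$ put $I^j=1$. Now $\mathcal R^{3/2}\le(\mathcal R\wedge1)^{1/4}(1+\mathcal R^2)^{3/4}$. By \eqref{eq:diff} with $q=3/2$ and H\"older's inequality,
\[
|J(t,x;u,v)-J^j(t,x;u',v')|\le D^j_t:=C(I^j_t)^{1/6}(1+M^j_t)^{1/2}.
\]
The process $D^j$ does not depend on $x$ or on the controls.

\emph{Step 2: transfer of strategies.} Let $\beta'$ be a strategy for $\D^j$. Given a control $u$ for $\D$, let $u'_s$ be the first term of a dense sequence for which
\[
\sup_{v'}\inf_v\|c(s,u_s,v)-c^j(s,u'_s,v')\|_{R_j}<\delta^j(s)+1/j .
\]
Put $v'=\beta'(u')$. Let $v_s$ be the first term of a dense sequence for which $(u_s,v_s)$ and $(u'_s,v'_s)$ satisfy the matching inequality. These terms exist by \eqref{eq:delta} and (H3.1). The choices are progressively measurable and are made pointwise in $(s,\omega)$. Hence $\beta(u)=v$ is a strategy, and by Step 1
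\[
\esssup_uJ(t,x;u,\beta(u))\le\esssup_{u'}J^j(t,x;u',\beta'(u'))+D^j_t .
\]
Thus $W(t,x)\le W^j(t,x)+D^j_t$. The second term in \eqref{eq:delta} gives the reverse inequality.
\end{proof}

\section{Appendix II: Coefficients Depending on the Path of the State}

We now let the random coefficients depend on a path $\mathbf x\in C([0,T];\R^n)$ through $\mathbf x_{\cdot\wedge t}$. We assume that $b,\sigma,f,h,\Phi$ are $L$-Lipschitz in $(\mathbf x,y,z)$, with the supremum norm on paths, and bounded by $L$ at $(\mathbf x,y,z)=0$. For fixed $(\mathbf x,y,z)$ we assume that $c$ is progressively measurable and continuous in each control, uniformly in the other. We also assume that $h(\cdot,\mathbf x)$ is continuous and adapted, that $\Phi(\mathbf x)$ is $\F_T$-measurable, and that $h(T,\cdot)\le\Phi$. The values at $(0,x)$ and the Hamiltonians are defined as before.

\begin{theorem}
If, for a.e.\ $(t,\omega)$, $H^-=H^+$ for all $(\mathbf x,y,z,\mathsf p,\mathsf A,\mathsf C)$, then $W^-(0,x)=W^+(0,x)$.
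\end{theorem}

\begin{proof}
We discretize the path, as in \cite{Zh}. Let $t_i=iT/N$. For $\bar x=(x_0,\dots,x_N)$, let $\iota\bar x$ be the piecewise linear path with value $x_i$ at time $t_i$. Consider the game in which all coefficients are evaluated at $\iota\bar X_s$, where $\bar X_s=(X^N_{s\wedge t_i})_{0\le i\le N}$ and $X^N$ is the resulting state process.

We have $d\bar X_s=\mathcal I_s\,dX^N_s$, where $\mathcal I_s$ has blocks $\mathbf 1_{\{s<t_i\}}I_n$. So this is a game with state in $\R^{n(N+1)}$, and it satisfies (H3.1)--(H3.3). Its Hamiltonians are
\[
H^\pm\big(s,\iota\bar x,y,z,\mathcal I_s^T\mathsf p,\mathcal I_s^T\mathsf A\mathcal I_s,\mathcal I_s^T\mathsf C\big).
\]
By Theorem \ref{thm:value}, it has a value.

The distance between the paths $\iota\bar X_s$ and $X^N_{\cdot\wedge s}$ is at most the oscillation of $X^N$ over intervals of length $T/N$. By the usual moment bounds, this oscillation tends to $0$ in $L^2$, uniformly in the controls. Gronwall's lemma gives $X^N\to X$ in $\mathcal S^2$, again uniformly in the controls. By \eqref{eq:diff} with $q=2$, the payoffs converge uniformly in the controls. Hence the lower and upper values both converge, and their limits are equal.
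\end{proof}

\end{document}
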